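\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{TA}{Theorem~A}
\newtheorem*{TB}{Theorem~B}
\newtheorem*{HL}{Hersch's Lemma}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dV}{\mathit{dVol}}

\begin{document}

\title{Concentration-compactness for the first Schr\"odinger eigenvalue
without bubbling analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kokarev's concentration-compactness alternative for
$\lambda_1$-extremal potentials on closed surfaces. The convergence theory of
harmonic maps, the multiplicity bounds and the nodal analysis of the original
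proof are replaced by a scalar differential inequality and the planar
isoperimetric inequality.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a closed connected smooth Riemannian surface of area one, not
necessarily orientable, and let $L^\infty_0(M)$ be the space of bounded
measurable functions with zero integral. For a potential $V\in L^\infty_0(M)$
we write
$$
\lambda_0(V)<\lambda_1(V)\leqslant\lambda_2(V)\leqslant\ldots
$$
for the spectrum of $(-\Delta_g+V)$. As in~\cite{Na96,Ko10}, we say that $V$ is
$\lambda_1$-{\it extremal} if for every $q\in L^\infty_0(M)$ at least one of the
relations
\begin{equation}
\label{def}
\lambda_1(V+tq)\leqslant\lambda_1(V)+o(t),\qquad
\lambda_1(V+tq)\geqslant\lambda_1(V)+o(t)
\end{equation}
holds as $t\to0$. This note contains a new proof of the following theorem of
Kokarev~\cite{Ko10}.

\begin{TA}
Every sequence of $\lambda_1$-extremal potentials on $(M,g)$ has a subsequence
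$(V_n)$ with one of the following two properties:
\begin{itemize}
\item[(i)] $\lambda_1(V_n)\to8\pi$, and there is a point $x\in M$ such that
$V_n\to8\pi(1-\delta_x)$ as distributions;
\item[(ii)] $V_n\to V$ in $C^\infty(M)$, where $V\in L^\infty_0(M)$ is
$\lambda_1$-extremal, and $\lambda_1(V_n)\to\lambda_1(V)>0$.
\end{itemize}
\end{TA}

The proof in~\cite{Ko10} works with harmonic maps into spheres formed by
eigenfunctions. Their energy is bounded by means of the conformal
volume~\cite{LY82}, and Cheng's multiplicity bound~\cite{Ch76} fixes the target
sphere, so that the bubbling convergence theorem~\cite{SaU} applies. The
longest step is to show that under concentration the limit eigenvalue is at
least $8\pi$. For this a bubble is extracted by rescaling, its singularity is
removed, nodal sets are used to confine its image to a $2$-sphere, and the
quantisation of energy for harmonic maps $S^2\to S^2$ is invoked. The later
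version for conformal metrics~\cite[Theorem~$E_1$]{Ko14} also rests on harmonic
maps and Cheng's bound, and we know of no other proof.

We need none of these tools, since we never take a limit of maps. The function
$\rho=\lambda_1(V)-V$ satisfies the Liouville-type inequality
$$
-\Delta_g\log\rho\leqslant\rho-2K,
$$
where $K$ is the Gauss curvature. If $\max\rho$ stays bounded along a sequence,
linear elliptic estimates give~(ii). If not, the mean value inequality for
subharmonic functions produces an atom in the limit, and a cut-off function
shows that the atom carries all the mass. Hersch's test functions show that
this mass is at most $8\pi$. The isoperimetric inequality for the sets
$\{\rho>s\}$ shows that it is at least $8\pi$. Only textbook facts are used
without proof.

The individual devices are known. Proposition~\ref{char} goes back to
Nadirashvili~\cite{Na96}; for potentials it is due, together with their
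smoothness, to El Soufi and Moukadem~\cite{EM06}. The cut-off argument and the
upper bound $8\pi$ are shortened versions of arguments in~\cite{Ko10}; see
also~\cite{Na96,Gi09}. Lemma~\ref{bochner} is the Bochner formula with the
refined Kato inequality, a combination familiar from the regularity theory of
sphere-valued maps~\cite{SU84,LW06}; see also~\cite{KS24} for estimates
independent of the target dimension. The mean value inequality is used as in
Schoen's small energy estimate~\cite{Sc84}. The level set computation in
Sect.~\ref{lower} is adapted from W.~Ding's lemma on entire solutions of the
Liouville equation~\cite[Lemma~1.1]{CL91}, and has relatives in the work of
Bandle~\cite{Ba80} and Suzuki~\cite{Su92}. Our contribution is to apply this
computation directly to $\rho$ on $M$, before any limit is taken, and to
arrange the remaining estimates so that the number of eigenfunctions plays no
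role.

The same proof allows the metric to vary.

\begin{TB}
Let $g_n$ be smooth metrics of area one converging to $g$ in $C^2$, and let
$V_n$ be a $\lambda_1$-extremal potential on $(M,g_n)$. Then the alternative of
Theorem~A holds for a subsequence, with convergence in~(ii) taking place in
$C^{1,\alpha}$ for every $\alpha\in(0,1)$. If $g_n\to g$ in $C^\infty$, then the
convergence in~(ii) is in $C^\infty$.
\end{TB}

\noindent
Theorem~B of the arXiv version of~\cite{Ko10} asserts $C^\infty$-convergence
in~(ii) under the $C^2$ hypothesis alone. An example in Sect.~\ref{rems} shows
that this assertion has to be amended.

\section{Preliminaries}
\subsection{Notation. The density of an extremal potential}
Integrals are taken over $M$ and with respect to $\dV_g$ unless stated
otherwise, and $\Delta=\Delta_g$. The letter $C$ stands for positive constants
that depend only on $(M,g)$ and on parameters fixed in the context.

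For $V\in L^\infty_0(M)$ we call $\rho=\lambda_1(V)-V$ the {\it density} of $V$.
Thus $\int\rho=\lambda_1(V)$, and the $\lambda_1$-eigenfunctions are the
non-zero solutions of $-\Delta u=\rho u$. Let $S(V)$ be the set of those with
unit $L^2$-norm. If $v$ is a positive ground state, the variational principle
says that
\begin{equation}
\label{var}
\int\rho\varphi^2\leqslant\int\abs{\nabla\varphi}^2
\qquad\text{for all Lipschitz }\varphi\text{ with }\int\varphi v=0.
\end{equation}
Since $\lambda_0(V)<\lambda_1(V)$, first order perturbation theory
(see~\cite{Kato}, or~\cite[Sect.~2.2]{EM06}) gives, for bounded $q$,
\begin{equation}
\label{pert}
\lambda_1(V+tq)=\lambda_1(V)+\min_{u\in S(V)}\Big(t\int qu^2\Big)+o(t)
\qquad\text{as }t\to0.
\end{equation}

\begin{prop}
\label{char}
For $V\in L^\infty_0(M)$ the following are equivalent:
\begin{itemize}
\item[(a)] $V$ is $\lambda_1$-extremal;
\item[(b)] for every $q\in L^\infty_0(M)$ there is $u\in S(V)$ with
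$\int qu^2\leqslant0$;
\item[(c)] $\sum_iu_i^2=1$ for some finite family $(u_i)$ of
$\lambda_1$-eigenfunctions.
\end{itemize}
\end{prop}
\begin{proof}
Let $a\leqslant b$ be the minimum and the maximum of $\int qu^2$ on $S(V)$.
By~\eqref{pert}, the first relation in~\eqref{def} means that
$a\leqslant0\leqslant b$, and the second that $a=b=0$. As $q$ may be replaced by
$-q$, (a) and (b) are equivalent. Condition (c) gives $\sum_i\int qu_i^2=0$, and
so implies (b).

Assume (b). The convex hull of $\{u^2:u\in S(V)\}$ is a compact subset of a
finite-dimensional space of continuous functions, and its elements have
integral one. Let $f$ be the element nearest to $1$ in $L^2$, and put
$q=f-1\in L^\infty_0(M)$. By convexity, $\int qu^2\geqslant\int qf=\int q^2$ for
all $u\in S(V)$. Hence $q=0$, which gives (c).
\end{proof}

\begin{corollary}
\label{reg}
Let $V$ be extremal, and let $(u_i)$ be as in~(c). Then
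$\rho=\sum_i\abs{\nabla u_i}^2$ and $\lambda_1(V)>0$. The functions $u_i$ and
$\rho$ are smooth, and each norm $\norm{\rho}_{C^k}$ is bounded in terms of $k$,
$(M,g)$ and an upper bound for $\norm{\rho}_{L^\infty}$.
\end{corollary}
\begin{proof}
Suppose that $\abs{\rho}\leqslant A$, fix $\alpha\in(0,1)$, and put
$p=2/(1-\alpha)$. The $L^2$ and $L^p$ estimates for $-\Delta u_i=\rho u_i$, with
the embeddings $W^{2,2}\subset L^p$ and $W^{2,p}\subset C^{1,\alpha}$, give the
case $k=1$ of
\begin{equation}
\label{lin}
\norm{u_i}_{C^{k,\alpha}}\leqslant C(k,A)\norm{u_i}_{L^2}.
\end{equation}
Almost everywhere we have
$0=\frac12\Delta\sum_iu_i^2=\sum_i\abs{\nabla u_i}^2-\rho$. The $u_i$ are
orthogonal to $v>0$ and so are not constant; hence $\lambda_1(V)=\int\rho>0$.

Now $\sum_i\norm{u_i}_{L^2}^2=1$. Therefore~\eqref{lin} bounds
$\norm{\rho}_{C^{k-1,\alpha}}\leqslant C\sum_i\norm{u_i}^2_{C^{k,\alpha}}$
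independently of the number of the $u_i$. The Schauder estimates~\cite{GT} then
give~\eqref{lin} for $k+1$, and we conclude by induction.
\end{proof}

\begin{lemma}
\label{bochner}
The density of an extremal potential satisfies
$$
\Delta\rho\geqslant-\rho^2+2K\rho\quad\text{on }M,\qquad
-\Delta\log\rho\leqslant\rho-2K\quad\text{on }\{\rho>0\}.
$$
\end{lemma}
\begin{proof}
Let $T_i=\nabla^2u_i+\frac12\rho u_ig$ be the trace-free Hessian of $u_i$, so
that $\sum_i\abs{\nabla^2u_i}^2=\sum_i\abs{T_i}^2+\frac12\rho^2$. We sum
Bochner's formula
$$
\tfrac12\Delta\abs{\nabla u_i}^2=\abs{\nabla^2u_i}^2
-\langle\nabla u_i,\nabla(\rho u_i)\rangle+K\abs{\nabla u_i}^2
$$
over $i$. Since $\sum_iu_i\nabla u_i=0$, the result is
\begin{equation}
\label{boch}
\Delta\rho=2\sum_i\abs{T_i}^2-\rho^2+2K\rho,
\end{equation}
which gives the first inequality. For the same reason
$\nabla\rho=2\sum_iT_i(\nabla u_i)$. A trace-free symmetric $2\times2$ matrix
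satisfies $\abs{T\xi}^2=\frac12\abs{T}^2\abs{\xi}^2$, so by the Cauchy--Schwarz
inequality $\abs{\nabla\rho}^2\leqslant2\rho\sum_i\abs{T_i}^2$. Inserting this
and~\eqref{boch} into
$\Delta\log\rho=\Delta\rho/\rho-\abs{\nabla\rho}^2/\rho^2$ gives the second
inequality.
\end{proof}

\subsection{Test functions}
By a {\it conformal disc} centred at $x\in M$ we mean a chart $z$ onto the unit
disc in $\mathbf C$, with $z(x)=0$, in which $g=e^{2\omega}\abs{dz}^2$ and
$\omega$ is bounded. For $0<\varepsilon<1$ let $\psi_\varepsilon$ be the
function on $M$ equal to $1$ for $\abs z\leqslant\varepsilon^2$, to
$\log(\abs z/\varepsilon)/\log\varepsilon$ for
$\varepsilon^2\leqslant\abs z\leqslant\varepsilon$, and to $0$ elsewhere. Then
$0\leqslant\psi_\varepsilon\leqslant1$, and as $\varepsilon\to0$,
\begin{equation}
\label{cut}
\psi_\varepsilon\to\mathbf 1_{\{x\}}\ \text{ pointwise},\qquad
\int\abs{\nabla\psi_\varepsilon}^2=\frac{2\pi}{\abs{\log\varepsilon}}\to0.
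\end{equation}
We also use the inverse stereographic projections
$$
\sigma_{a,t}(z)=\frac{\big(2t(a-z),\,t^2-\abs{z-a}^2\big)}{t^2+\abs{z-a}^2}
\in S^2\subset\mathbf C\times\mathbf R,\qquad a\in\mathbf C,\ t>0.
$$
Each has Dirichlet integral $8\pi$ over $\mathbf C$. The next statement comes
from~\cite{H70}; the proof by minimisation follows Douady and Earle~\cite{DE86},
see also~\cite{La20}.

\begin{HL}
If $\nu$ is a probability measure on $\mathbf C$ with a bounded compactly
supported density, then $\int_{\mathbf C}\sigma_{a,t}\,d\nu=0$ for some $a$ and
$t$.
\end{HL}
\begin{proof}
The function $P(a)=\int_{\mathbf C}\log\abs{z-a}\,d\nu(z)$ is bounded below and
tends to $+\infty$ with $\abs a$. Hence
$$
F(a,t)=\int_{\mathbf C}\log\big(t+\abs{z-a}^2/t\big)\,d\nu(z)
\geqslant\max\{P(a),\ \log t,\ 2P(a)-\log t\}
$$
attains its minimum on $\mathbf C\times(0,\infty)$. At a minimum point,
$0=t\nabla F=\int_{\mathbf C}\sigma_{a,t}\,d\nu$.
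\end{proof}

\begin{lemma}
\label{local}
Let $V\in L^\infty_0(M)$, and let $\psi$ be a Lipschitz function with compact
support in a conformal disc and with $0\leqslant\psi\leqslant1$. Then
$$
\int\rho\psi^2\leqslant8\pi+\int\abs{\nabla\psi}^2.
$$
In particular, $\lambda_1(V)\leqslant C$ for all $V\in L^\infty_0(M)$.
\end{lemma}
\begin{proof}
We may assume $\psi\not\equiv0$. Hersch's Lemma, applied to a multiple of
$\psi v\,\dV_g$, gives $\sigma=\sigma_{a,t}$ such that the three components of
$\psi\sigma$ are admissible in~\eqref{var}. Add the three inequalities. Since
$\abs\sigma=1$ and the Dirichlet integral is conformally invariant,
$$
\int\rho\psi^2\leqslant\int\abs{\nabla(\psi\sigma)}^2
=\int\psi^2\abs{\nabla\sigma}^2+\int\abs{\nabla\psi}^2
\leqslant8\pi+\int\abs{\nabla\psi}^2.
$$
To bound $\lambda_1(V)=\int\rho$, sum this over a fixed finite family of such
functions whose squares add up to one.
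\end{proof}

\section{Proof of Theorem~A: compactness or a single atom}
\subsection{The limit measure}
Let $V_n$ be extremal potentials with densities $\rho_n\geqslant0$, and put
$\Lambda_n=\max\rho_n$. By Lemma~\ref{local} the masses
$\int\rho_n=\lambda_1(V_n)$ are bounded. After passing to a subsequence,
$\lambda_1(V_n)\to\lambda_*$, the measures $\rho_n\dV_g$ converge weakly to a
measure $\mu$ of mass $\lambda_*$, and $(\Lambda_n)$ either tends to infinity or
is bounded.

\subsection{The case $\Lambda_n\to\infty$: concentration}
\label{conc}
Choose $x_n$ with $\rho_n(x_n)=\Lambda_n$. We may assume that $x_n\to x$, and we
work in a conformal disc centred at $x$. For large $n$, Lemma~\ref{bochner}
gives $\Delta\rho_n\geqslant-C\Lambda_n^2$. Thus, with a larger $C$, the
function $\rho_n+C\Lambda_n^2\abs{z-z(x_n)}^2$ is subharmonic. The mean value
inequality on the coordinate disc $D(x_n,r)$, $r\leqslant1/2$, yields
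\begin{equation}
\label{mean}
\Lambda_n\leqslant C_0\Big(r^{-2}\int_{D(x_n,r)}\rho_n+r^2\Lambda_n^2\Big),
\end{equation}
with $C_0$ independent of $n$ and $r$. For $r^2=1/(2C_0\Lambda_n)$ this says
that $\int_{D(x_n,r)}\rho_n\geqslant1/(4C_0^2)$. These discs shrink to $x$, so
$\mu(\{x\})>0$.

Next we show that $\mu$ has no other mass. Fix $\varepsilon$, and choose
$c_n\in[0,1]$ so that $\psi_\varepsilon-c_n$ is orthogonal to the ground state
of $V_n$. If $c(\varepsilon)$ is a limit point of $(c_n)$, then~\eqref{var}
gives
$$
\int\big(\psi_\varepsilon-c(\varepsilon)\big)^2d\mu
\leqslant\int\abs{\nabla\psi_\varepsilon}^2.
$$
Let $\varepsilon\to0$ along a sequence for which $c(\varepsilon)$ has a limit
$c$. By~\eqref{cut} and dominated convergence,
$$
(1-c)^2\mu(\{x\})+c^2\mu(M\setminus\{x\})=0.
$$
Hence $c=1$ and $\mu=\lambda_*\delta_x$ with $\lambda_*>0$. In other words,
$V_n\to\lambda_*(1-\delta_x)$ as distributions. In Sect.~\ref{mass} we show that
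$\lambda_*=8\pi$, which gives~(i).

\subsection{The case of bounded $\Lambda_n$: smooth convergence}
\label{comp}
By Corollary~\ref{reg} the potentials $V_n=\lambda_1(V_n)-\rho_n$ are bounded in
every $C^k$, so a subsequence converges in $C^\infty$ to some
$V\in L^\infty_0(M)$. The min-max principle gives
$\abs{\lambda_1(V_n)-\lambda_1(V)}\leqslant\norm{V_n-V}_{L^\infty}\to0$.

Given $q\in L^\infty_0(M)$, use Proposition~\ref{char} to choose
$w_n\in S(V_n)$ with $\int qw_n^2\leqslant0$. Since
$\int\abs{\nabla w_n}^2=\int\rho_nw_n^2\leqslant\Lambda_n$, a subsequence
converges weakly in $W^{1,2}$ and strongly in $L^2$ to a function $w$. Passing
to the limit in the equation, we get $w\in S(V)$, and $\int qw^2\leqslant0$.
Thus $V$ is extremal by Proposition~\ref{char}, and $\lambda_1(V)>0$ by
Corollary~\ref{reg}. This gives~(ii).

\section{Proof of Theorem~A: the mass of the atom}
\label{mass}
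We return to the situation of Sect.~\ref{conc}, where
$\rho_n\dV_g\rightharpoonup\lambda_*\delta_x$ and
$\lambda_1(V_n)\to\lambda_*>0$.

\subsection{Upper bound: $\lambda_*\leqslant8\pi$}
Apply Lemma~\ref{local} to $V_n$ and $\psi_\varepsilon$. As $n\to\infty$ we
obtain $\lambda_*\leqslant8\pi+2\pi/\abs{\log\varepsilon}$, and it remains to let
$\varepsilon\to0$.

\subsection{Lower bound: $\lambda_*\geqslant8\pi$}
\label{lower}
\begin{lemma}
\label{level}
For every $\kappa\in(0,4\pi)$ there is $s_0>0$, depending only on $\kappa$ and
$(M,g)$, such that every extremal potential satisfies
$$
2\kappa\int(\rho-s_0)_+\leqslant\lambda_1(V)^2.
$$
\end{lemma}
\begin{proof}
For $s>0$ let $a(s)$ be the area of $\{\rho>s\}$, and put
$m(s)=\int_{\{\rho>s\}}\rho$. Then
\begin{equation}
\label{cheb}
s\,a(s)\leqslant m(s)\leqslant\lambda_1(V)\leqslant C.
\end{equation}
The regular values of $\rho$ form an open set, of full measure by Sard's
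theorem. Let $s>0$ be one of them, and let $\ell(s)$ be the length of
$\Gamma=\{\rho=s\}$. The coarea formula gives
$-m'(s)=\int_\Gamma s\abs{\nabla\rho}^{-1}d\ell$. The divergence theorem,
Lemma~\ref{bochner} and~\eqref{cheb} give
$$
\int_\Gamma s^{-1}\abs{\nabla\rho}\,d\ell=-\int_{\{\rho>s\}}\Delta\log\rho
\leqslant m(s)+Ca(s)\leqslant(1+C/s)\,m(s).
$$
Multiplying these relations and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\label{above}
\ell(s)^2\leqslant-(1+C/s)\,m(s)m'(s).
\end{equation}

On the other hand, sets of small area nearly satisfy the Euclidean
isoperimetric inequality (cf.~\cite{BM82}). Indeed, fix
$\kappa'\in(\kappa,4\pi)$. The planar inequality, in the form
$\sqrt{4\pi}\norm f_{L^2}\leqslant\norm{\nabla f}_{L^1}$, holds with $\kappa'$ in
place of $4\pi$ for functions supported in a chart where $g$ is close enough to
the Euclidean metric. A finite partition of unity subordinate to such charts
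and the triangle inequality give
\begin{equation}
\label{sob}
\sqrt{\kappa'}\norm f_{L^2}\leqslant\norm{\nabla f}_{L^1}+C\norm f_{L^1}
\end{equation}
for all Lipschitz $f$ on $M$. Approximating the indicator function of
$\{\rho>s\}$, we get $\sqrt{\kappa'a(s)}\leqslant\ell(s)+Ca(s)$.
By~\eqref{cheb} it follows that
\begin{equation}
\label{below}
\ell(s)\geqslant\big(\sqrt{\kappa'}-Cs^{-1/2}\big)\sqrt{a(s)}.
\end{equation}

By~\eqref{above} and~\eqref{below} there is $s_0$, independent of $V$, such that
$2\kappa a(s)\leqslant-(m^2)'(s)$ for almost all $s\geqslant s_0$. Since $m^2$ is
non-negative and non-increasing,
\[
2\kappa\int(\rho-s_0)_+=2\kappa\int_{s_0}^\infty a(s)\,ds
\leqslant m(s_0)^2\leqslant\lambda_1(V)^2.\qedhere
\]
\end{proof}

Apply the lemma to $V_n$, and note that
$(\rho_n-s_0)_+\geqslant\psi_\varepsilon\cdot(\rho_n-s_0)$. As $n\to\infty$ we
obtain
$$
2\kappa\Big(\lambda_*-s_0\int\psi_\varepsilon\Big)\leqslant\lambda_*^2.
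$$
Letting first $\varepsilon\to0$ and then $\kappa\to4\pi$ gives
$8\pi\lambda_*\leqslant\lambda_*^2$. Since $\lambda_*>0$, we have
$\lambda_*\geqslant8\pi$, and Theorem~A is proved.\qed

\section{Final remarks}
\label{rems}

\noindent
{\it 1. Proof of Theorem~B.} We run the same argument on $(M,g_n)$, keeping the
conformal discs, cut-off functions and partitions of unity chosen for $g$. The
metric enters in three places.

First, lengths, areas and Dirichlet integrals for $g_n$ and $g$ agree up to
factors tending to one uniformly. Hence Lemma~\ref{local} holds with
$8\pi+o(1)$ in place of $8\pi$, and for each $\kappa'<4\pi$
inequality~\eqref{sob} holds for large $n$ with $C$ independent of $n$.

Second, the curvatures in Lemma~\ref{bochner} are uniformly bounded. To
obtain~\eqref{mean} we replace the mean value inequality by its version for
variable coefficients~\cite[Theorem~9.20]{GT}. It says that if
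$L=a^{ij}\partial_i\partial_j+b^i\partial_i$ is uniformly elliptic with bounded
coefficients, and a smooth $f\geqslant0$ satisfies $Lf\geqslant-B$ on $D(y,r)$
with $r\leqslant1$ and a constant $B\geqslant0$, then
$f(y)\leqslant C(r^{-2}\int_{D(y,r)}f+r^2B)$. Here $C$ depends only on the
ellipticity and the coefficient bounds.

Third, the coefficients of $\Delta_{g_n}$ are bounded in $C^1$. So for bounded
$\Lambda_n$ the estimate~\eqref{lin} is uniform for $k\leqslant2$, and $(\rho_n)$
is bounded in $C^{1,\alpha}$ for every $\alpha<1$. If $g_n\to g$ in $C^\infty$,
it is uniform for every $k$. This gives the stated convergence. The eigenvalues
converge by the min-max principle, and the limit is shown to be extremal as in
Sect.~\ref{comp}, with $w_n$ chosen for the function $q-\int q\,\dV_{g_n}$.\qed

\medskip
\noindent
{\it 2.} Convergence of the metrics in $C^2$ does not give smooth convergence
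in~(ii). Let $g$ be the flat metric on $\mathbf R^2/\mathbf Z^2$, let $y$ be one
of the coordinates, and for $n\geqslant2$ put
$$
f_n=1+n^{-3}\cos(2\pi ny),\qquad g_n=f_ng,\qquad V_n=4\pi^2(1-1/f_n).
$$
Then $g_n$ has area one, $g_n\to g$ in $C^2$, and $\int V_n\,\dV_{g_n}=0$. The
quadratic form of $(-\Delta_{g_n}+V_n-4\pi^2)$ coincides with that of
$(-\Delta_g-4\pi^2)$. It has index one, and its kernel contains $\cos2\pi y$ and
$\sin2\pi y$. Thus $\lambda_1(V_n)=4\pi^2\ne8\pi$, and $V_n$ is extremal by
Proposition~\ref{char}. The potentials $V_n$ tend to zero uniformly, but no
subsequence does so in $C^3$.

\medskip
\noindent
{\it 3.} The two bounds of Sect.~\ref{mass} have a geometric reading. Away from
the zeros of $\rho$, the metric $\frac12\rho g$ has curvature at most one by
Lemma~\ref{bochner}, while~\eqref{var} implies that its first Laplace eigenvalue
is at least two. When such metrics concentrate at a point, the first property
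forces the limit area $\lambda_*/2$ to be at least that of the unit sphere, and
the second forces it to be at most that.

{\small
\begin{thebibliography}{99}

\bibitem{Ba80} Bandle,~C. {\em Isoperimetric inequalities and applications.}
Pitman, Boston, 1980.

\bibitem{BM82} B\'erard,~P., Meyer,~D. {\em In\'egalit\'es
isop\'erim\'etriques et applications.} Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf 15} (1982), 513--541.

\bibitem{CL91} Chen,~W., Li,~C. {\em Classification of solutions of some
nonlinear elliptic equations.} Duke Math. J. {\bf 63} (1991), 615--622.

\bibitem{Ch76} Cheng,~S.~Y. {\em Eigenfunctions and nodal sets.} Comment. Math.
Helv. {\bf 51} (1976), 43--55.

\bibitem{DE86} Douady,~A., Earle,~C.~J. {\em Conformally natural extension of
homeomorphisms of the circle.} Acta Math. {\bf 157} (1986), 23--48.

\bibitem{EM06} El Soufi,~A., Moukadem,~N. {\em Critical potentials of the
eigenvalues and eigenvalue gaps of Schr\"odinger operators.} J. Math. Anal.
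Appl. {\bf 314} (2006), 195--209; arXiv:math/0506195.

\bibitem{GT} Gilbarg,~D., Trudinger,~N.~S. {\em Elliptic partial differential
equations of second order.} Second edition. Springer, Berlin, 1983.

\bibitem{Gi09} Girouard,~A. {\em Fundamental tone, concentration of density,
and conformal degeneration on surfaces.} Canad. J. Math. {\bf 61} (2009),
548--565.

\bibitem{H70} Hersch,~J. {\em Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes.} C. R. Acad. Sci. Paris S\'er. A-B
{\bf 270} (1970), A1645--A1648.

\bibitem{KS24} Karpukhin,~M., Stern,~D. {\em Existence of harmonic maps and
eigenvalue optimization in higher dimensions.} Invent. Math. {\bf 236} (2024),
713--778; arXiv:2207.13635.

\bibitem{Kato} Kato,~T. {\em Perturbation theory for linear operators.} Second
edition. Springer, Berlin, 1976.

\bibitem{Ko10} Kokarev,~G. {\em On the concentration-compactness phenomenon for
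the first Schrodinger eigenvalue.} Calc. Var. Partial Differential Equations
{\bf 38} (2010), 29--43; arXiv:0904.3264.

\bibitem{Ko14} Kokarev,~G. {\em Variational aspects of Laplace eigenvalues on
Riemannian surfaces.} Adv. Math. {\bf 258} (2014), 191--239; arXiv:1103.2448.

\bibitem{La20} Laugesen,~R.~S. {\em Well-posedness of Hersch--Szeg\H{o}'s center
of mass by hyperbolic energy minimization.} arXiv:2006.12531.

\bibitem{LY82} Li,~P., Yau,~S.-T. {\em A new conformal invariant and its
applications to the Willmore conjecture and the first eigenvalue of compact
surfaces.} Invent. Math. {\bf 69} (1982), 269--291.

\bibitem{LW06} Lin,~F.-H., Wang,~C.-Y. {\em Stable stationary harmonic maps to
spheres.} Acta Math. Sin. (Engl. Ser.) {\bf 22} (2006), 319--330.

\bibitem{Na96} Nadirashvili,~N. {\em Berger's isoperimetric problem and minimal
immersions of surfaces.} Geom. Funct. Anal. {\bf 6} (1996), 877--897.

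\bibitem{SaU} Sacks,~J., Uhlenbeck,~K. {\em The existence of minimal immersions
of $2$-spheres.} Ann. of Math. (2) {\bf 113} (1981), 1--24.

\bibitem{Sc84} Schoen,~R. {\em Analytic aspects of the harmonic map problem.}
Seminar on nonlinear partial differential equations, MSRI Publ. {\bf 2},
Springer, New York, 1984, 321--358.

\bibitem{SU84} Schoen,~R., Uhlenbeck,~K. {\em Regularity of minimizing harmonic
maps into the sphere.} Invent. Math. {\bf 78} (1984), 89--100.

\bibitem{Su92} Suzuki,~T. {\em Global analysis for a two-dimensional elliptic
eigenvalue problem with the exponential nonlinearity.} Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire {\bf 9} (1992), 367--397.

\end{thebibliography}
}
\end{document}
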